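\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={144mm,220mm},centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ad}{ad}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{Magnitude does not determine the intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The magnitude function of a space has long been expected to contain its
intrinsic volumes. We show that it need not. We give a triangle and a
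rectangle in $\ell_1^3$ with the same magnitude function but different
$\ell_1$-intrinsic volumes. We give two compact homogeneous Riemannian
manifolds with the corresponding property, answering a question of Leinster
and Meckes. For closed submanifolds of Euclidean space, the volume is the only
nontrivial intrinsic volume that magnitude determines, and even in $\R^3$ it
does not determine the Euler characteristic. In the positive direction, the
formula of the convex magnitude conjecture is an upper bound for every convex
set in the plane. The determination problem for Euclidean convex bodies
remains open.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The magnitude $|A|$ of a compact metric space $A$ measures its effective size.
Multiplying all distances by $t>0$ gives a space $tA$, and hence the magnitude
function $t\mapsto|tA|$. In the paper that founded the subject~\cite{L},
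Leinster proposed that the principal invariants of integral geometry can all
be read off from this function. He made the proposal precise in two
conjectures, the second shared with Willerton~\cite{LW}: for compact convex
$K$,
\begin{equation}\label{eq:conj}
|tK|=\sum_{i=0}^N 2^{-i}V_i'(K)\,t^i\quad(K\subseteq\ell_1^N),
\qquad
|tK|=\sum_{i=0}^N \frac{V_i(K)}{i!\,\omega_i}\,t^i\quad(K\subseteq\ell_2^N).
\end{equation}
Here $V_i'$ and $V_i$ are the $\ell_1$ and Euclidean intrinsic volumes.

Both formulas are now known to be false~\cite{P,BC}. The proposal behind them
has survived, because a function can contain a number without displaying it as
a coefficient. Indeed, under suitable hypotheses the magnitude function has
been shown to determine dimension, volume, surface area, total mean curvature
and total scalar curvature \cite{M2,BC,GG,GGL,W}. Leinster and Meckes
therefore asked whether it determines \emph{all} the intrinsic volumes, first
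of a Euclidean convex body and second of a compact homogeneous Riemannian
manifold \cite[Section~5, Problem~(4)]{LM}.

We show that
\begin{center}
\emph{spaces with identical magnitude functions can have different intrinsic
volumes.}
\end{center}
This happens in three settings.

\begin{itemize}
\item \emph{Convex sets in $\ell_1^N$.} A certain triangle and a certain
rectangle in $\ell_1^3$ both have magnitude function $1+3t+t^2$, while their
values of $V_2'$ are $9/2$ and $4$. In $\ell_1^N$, none of
$V_2',\ldots,V_{N-1}'$ is determined (Theorem~\ref{thm:l1}). So the first
formula in~\eqref{eq:conj} cannot be repaired by any other method of
extracting the intrinsic volumes. There is also a three-dimensional normed
space containing two convex bodies with the same magnitude function and
different Holmes--Thompson surface areas (Corollary~\ref{cor:prisms}).

\item \emph{Homogeneous Riemannian manifolds.} With suitable bi-invariant
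metrics, the groups $\mathrm U(3)$ and $\mathrm{SO}(4)\times\mathrm{Sp}(1)$
have the same magnitude function, but their values of $V_3$ are in the ratio
$5:6$ (Theorem~\ref{thm:riem}). The second question of Leinster and Meckes
thus has a negative answer.

\item \emph{Subsets of Euclidean space.} For every $n\geq3$ there are two
closed connected $n$-dimensional submanifolds with the same magnitude function
that differ in every intrinsic volume in which they possibly could
(Theorem~\ref{thm:submfd}). The Euler characteristic, the invariant on which
magnitude was modelled, is not determined even for very simple subsets of
$\R^3$ (Theorem~\ref{thm:R3}).
\end{itemize}

In each case the magnitude functions agree exactly, at every scale. Agreement
of their asymptotic expansions would not be enough, since the missing
information might then lie in the remainder.

The triangle is extremal for a general inequality, which rescues half of the
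second formula in~\eqref{eq:conj} in dimension two. We prove that every
compact convex subset $K$ of the Euclidean plane satisfies
\[
|K|\leq 1+\frac{\Per(K)}{4}+\frac{\Area(K)}{2\pi}.
\]
The right-hand side is the conjectured value, and none of its three
coefficients can be lowered. The analogous inequality holds for every norm on
$\R^2$ (Theorem~\ref{thm:plane}).

We do not answer the first question of Leinster and Meckes, on Euclidean
convex bodies. Section~\ref{subsec:open} explains how our examples bear on it.
After the background in Section~\ref{sec:prelim}, the three remaining sections
can be read independently.

\paragraph*{Related work}
Barcel\'o and Carbery~\cite{BC} disproved the Euclidean formula
in~\eqref{eq:conj} using the five-dimensional ball. Gimperlein, Goffeng and
Louca \cite{GG,GG2,GGL} found the asymptotic expansion of the magnitude
function of a smooth domain, in which the first three coefficients are
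intrinsic volumes and the fourth in general is not. Leinster and
Meckes~\cite{LM} proved the $\ell_1$ formula for convex sets with nonempty
interior, and Pendyala~\cite{P} recently disproved it for a triangle in
$\ell_1^3$ different from ours. Willerton~\cite{W} recovered the volume and
total scalar curvature of a homogeneous manifold. These results evaluate, or
compare with a formula, the magnitude function of one space at a time; they
leave open whether that function determines the remaining intrinsic volumes.

Meckes \cite{M3,M4} bounded magnitude above by intrinsic volumes. In the
Euclidean plane his bound has $\pi/16$ where ours has $1/(2\pi)$. He also
exploited the gap between the leading coefficient of that bound and the true
one, and the same gap lies behind our $\ell_1$ examples. The observation that
holes in an odd-dimensional domain contribute independently to its magnitude
is also his; he used it to give non-isometric domains with equal magnitude
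functions (see~\cite{GGL}), and we use it in Section~\ref{subsec:R3}. The
determinant factorization in Section~\ref{subsec:groups} is known in random
matrix theory~\cite{BR,R}.

\paragraph*{Notation}
We write $\ell_p^N$ for $\R^N$ with the $p$-norm, $S^n$ for the unit sphere in
$\ell_2^{n+1}$, $\omega_n$ for the volume of the unit ball in $\ell_2^n$, and
$\E$ for expectation. Convex sets are nonempty and compact, and a convex body
is a convex set with nonempty interior. Subsets of a normed space carry the
subspace metric.

\section{Magnitude and intrinsic volumes}\label{sec:prelim}

This section collects the definitions and the known results that we will use.

\subsection{Background on magnitude}

A metric space is \textbf{positive definite} if the matrix
$(e^{-d(a_i,a_j)})$ is positive definite for all distinct $a_1,\ldots,a_m$.
This holds for $\ell_1^N$ and $\ell_2^N$~\cite{L}, and for every normed
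plane~\cite{M1}. The \textbf{magnitude} of a compact positive definite space
$A$ is the supremum of the magnitudes of its finite subspaces. By
\cite[Proposition~2.4.3]{L},
\begin{equation}\label{eq:sup}
|A|=\sup\frac{(\sum_i c_i)^2}{\sum_{i,j}c_ic_je^{-d(a_i,a_j)}},
\end{equation}
taken over distinct $a_1,\ldots,a_m\in A$ and nonzero $c\in\R^m$. We have
$|[0,l]|=1+l/2$, and $|A\times B|=|A||B|$ when the product carries the sum of
the two metrics \cite[Sections~3.1 and~3.2]{L}.

A \textbf{feature map} on a positive definite space is a map $\Phi$ into a real
Hilbert space $H$ such that $\ip{\Phi(a)}{\Phi(b)}=e^{-d(a,b)}$. One always
exists, and it is continuous. For a compactly supported finite signed measure
$\mu$, put $\Phi(\mu)=\int\Phi\,d\mu$. The \textbf{energy} of $\mu$ is
\[
\nm{\Phi(\mu)}_H^2=\iint e^{-d(a,b)}\,d\mu(a)\,d\mu(b).
\]
The \textbf{potential} of a vector $u\in H$ is the continuous function
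$a\mapsto\ip{u}{\Phi(a)}$. The following descriptions of magnitude are due to
Meckes \cite{M1,M2}.

\begin{lemma}\label{lem:dual}
Let $A$ be a nonempty compact subset of a space with a feature map $\Phi$.
\begin{enumerate}
\item[(i)] $1/|A|$ is the infimum of the energies of the signed measures of
total mass $1$ on $A$. It suffices to use finitely supported measures.
\item[(ii)] If $u\in H$ has potential $1$ on $A$ then $|A|\leq\nm{u}_H^2$. If
$|A|<\infty$ then the closed span of $\Phi(A)$ contains exactly one such $u$,
and it satisfies $|A|=\nm{u}_H^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finitely supported measures, (i) restates~\eqref{eq:sup}. Other measures
do not lower the infimum, since $\Phi(\mu)$ lies in the closed affine hull of
$\Phi(A)$. By~\eqref{eq:sup}, $|A|$ is the squared norm of the linear
functional $\sum c_i\Phi(a_i)\mapsto\sum c_i$, so (ii) follows from the Riesz
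representation theorem.
\end{proof}

A compact Riemannian manifold $M$, with its geodesic distance, need not be
positive definite. Its magnitude is defined as the total mass of a
\textbf{weight measure}, that is, a signed measure $w$ with
$\int e^{-d(x,y)}\,dw(y)=1$ for all $x$. When $M$ is homogeneous, a multiple
of the Riemannian volume is a weight measure, so that
\begin{equation}\label{eq:speyer}
|tM|=1\big/\E\,e^{-t\,d(x,y)}
\end{equation}
for fixed $x$ and uniformly distributed $y$ \cite[Theorem~1]{W}.

\subsection{Background on integral geometry}

The \textbf{$\ell_1$-intrinsic volume} $V_i'(K)$ of a convex set
$K\subseteq\ell_1^N$ is the sum of the $i$-dimensional volumes of its
projections onto the $i$-dimensional coordinate subspaces. It is continuous in
$K$, and the polynomial $\sum_iV_i'(K)x^i$ is multiplicative under cartesian
products. If $E$ is a linear subspace of $\ell_1^N$, the restrictions of the
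$V_i'$ to convex subsets of $E$ are, up to constant factors, the
Holmes--Thompson intrinsic volumes of the normed space $E$
\cite[Section~2]{M4}.

\begin{thm}[Leinster and Meckes {\cite[Theorem~4.6]{LM}}]\label{thm:LM}
Every convex set $K\subseteq\ell_1^N$ satisfies
$|K|\leq\sum_i2^{-i}V_i'(K)$, with equality if $K$ has nonempty interior or
$N\leq2$. \qed
\end{thm}

The intrinsic volumes of a closed Riemannian $n$-manifold $M$ are its
Lipschitz--Killing curvatures \cite{AT,Gr}. Regard the curvature tensor as a
section $\mathcal R$ of $\Lambda^2T^*M\otimes\Lambda^2T^*M$, with the sign
chosen so that $\mathcal R(X,Y;X,Y)$ is the sectional curvature for
orthonormal $X,Y$. Multiply such tensors by taking the wedge product in each
factor, and put $\tr(\alpha\otimes\beta)=\ip{\alpha}{\beta}$. Then
\begin{equation}\label{eq:LK}
V_{n-2k}(M)=\frac{1}{(2\pi)^k\,k!}\int_M\tr(\mathcal R^k),
\end{equation}
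and $V_j(M)=0$ when $n-j$ is odd. Thus $V_n$ is the volume, $V_{n-2}$ is
proportional to the total scalar curvature, and $V_0$ is the Euler
characteristic $\chi$. The polynomial $\sum_jV_j(M)x^j$ is multiplicative
under Riemannian products. For spheres, $V_j(S^m)>0$ whenever $0\leq j\leq m$
and $m-j$ is even.

By Weyl's tube formula, the intrinsic volumes of a closed submanifold of
Euclidean space are those of its induced Riemannian metric. They extend to
compact semialgebraic sets, where $V_j$ is homogeneous of degree $j$ and
satisfies inclusion-exclusion~\cite{BK}.

\section{Convex sets in normed spaces}\label{sec:convex}

Equality can hold in Theorem~\ref{thm:LM} for sets of many different shapes,
so a great many polynomials occur as magnitude functions. Our plan is to find
a convex set for which the inequality is strict but whose magnitude function
is a polynomial nevertheless. That polynomial will then also belong to a set
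with the wrong intrinsic volumes.

\subsection{The magnitude of a triangle}

Let $T\subseteq\ell_1^3$ be the triangle with vertices
\[
(1,0,-1),\qquad(-1,1,0),\qquad(0,-1,1).
\]

\begin{thm}\label{thm:triangle}
The magnitude function of $T$ is $|tT|=1+3t+t^2$.
\end{thm}

It is convenient to change coordinates. Give the plane
$P=\{y\in\R^3:y_1+y_2+y_3=0\}$ the norm
\[
\nm{y}=\tfrac23\bigl(\max_iy_i-\min_iy_i\bigr).
\]
The map $y\mapsto\frac13(y_1-y_2,\,y_2-y_3,\,y_3-y_1)$ embeds $P$
isometrically in $\ell_1^3$, and carries
\[
T_r=\{y\in P:y_1,y_2,y_3\geq-r\}
\]
onto $rT$. We fix a feature map $\Phi$ on $\ell_1^3$.

Let $\lambda_r$ be the restriction to $T_r$ of the area measure $dy_1\,dy_2$.
Let $\sigma_r$ be the measure on the boundary of $T_r$ that equals $dy_1$ on
the edge $y_3=-r$ and is invariant under permutations of the coordinates. Then
$\lambda_r=\int_0^r\sigma_\rho\,d\rho$, and the total masses of $\lambda_r$
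and $\sigma_r$ are $9r^2/2$ and $9r$. Write
\[
U(r,x)=\int e^{-\nm{x-y}}\,d\sigma_r(y).
\]
What is special about $T$ is that, seen from inside, this potential depends on
$r$ through only two exponentials.

\begin{lemma}\label{lem:two-exp}
There are functions $f_1,f_2\colon P\to\R$ such that
\[
U(r,x)=f_1(x)e^{-r}+f_2(x)e^{-2r}
\]
whenever $x\in T_r$. Moreover, $f_1(0)=9$ and $f_2(0)=-9$.
\end{lemma}

\begin{proof}
Put $b_i=r+x_i\geq0$ and $z=y-x$. The edge $y_3=-r$ is given by
\[
z_3=-b_3,\qquad z_1+z_2=b_3,\qquad z_1\geq-b_1,\qquad z_2\geq-b_2.
\]
Cut it in two at the point where $z_1=z_2$. On the part where $z_1\leq z_2$,
the coordinate $s=z_1$ runs from $-b_1$ to $b_3/2$, the largest coordinate of
$z$ is $b_3-s$, and the smallest is $\min\{s,-b_3\}$. Treating the other five
parts of the boundary in the same way gives $U(r,x)=\sum_{i\neq j}J(b_i,b_j)$,
where
\[
J(b,c)=\int_{-c}^{b/2}\exp\Bigl(-\tfrac23\bigl(b-s+\max\{-s,b\}\bigr)\Bigr)\,ds.
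\]
Evaluating the integral,
\[
J(b,c)=
\begin{cases}
\frac32e^{-b}-\frac32e^{-(4b+2c)/3}&\text{if }c\leq b,\\[1mm]
\frac32e^{-b}-\frac34e^{-2b}-\frac34e^{-(2b+4c)/3}&\text{if }c\geq b.
\end{cases}
\]
The order of $b_1,b_2,b_3$ depends on $x$ but not on $r$. So for fixed $x$,
every term is a constant multiple of $e^{-r}$ or $e^{-2r}$. Finally,
$U(r,0)=6J(r,r)=9e^{-r}-9e^{-2r}$.
\end{proof}

The operator $1+\frac32\partial_r+\frac12\partial_r^2$ annihilates both
exponentials, so we would like to apply it to $\lambda_r$. The result is not a
measure. The next lemma allows us to use it all the same.

\begin{lemma}\label{lem:lip}
For fixed $r>0$, we have
$\nm{\Phi(\sigma_r)-\Phi(\sigma_{r-h})}_H=O(h)$ as $h\to0^+$.
\end{lemma}

\begin{proof}
First let $\mu$ be a positive measure of compact support and mass $m$ on
$\ell_1^3$, whose $i$th marginal has density at most $C$. Let $\mu'$ be its
translate by a distance $\varepsilon$ in the $i$th coordinate. With
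$g(s)=e^{-|s|}$ and $z=x-y$, the energy of $\mu-\mu'$ is
\[
\iint\bigl(2g(z_i)-g(z_i+\varepsilon)-g(z_i-\varepsilon)\bigr)
\prod_{j\neq i}g(z_j)\,d\mu(x)\,d\mu(y).
\]
The bracket is at most $2\varepsilon$ everywhere, and is negative when
$|z_i|\geq\varepsilon$. Hence the energy is at most $4Cm\varepsilon^2$.

The edges of $T$ are parallel to $(2,-1,-1)$ and its permutations, so a
uniform measure on an edge has bounded marginal density in all three
coordinates of $\ell_1^3$. By the previous paragraph, translating such a
measure through a distance $O(h)$ changes its image under $\Phi$ by $O(h)$.
Each edge of $T_{r-h}$ can be moved into the corresponding edge of $T_r$ by a
translation of length $O(h)$. The part of that edge left uncovered has
$\sigma_r$-mass $3h$, so its image under $\Phi$ has norm at most $3h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
Fix $r>0$. For $0<h<r$, define a signed measure on $T_r$ by
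\[
w_h=\frac29\Bigl(\lambda_r+\frac32\sigma_r
+\frac{\sigma_r-\sigma_{r-h}}{2h}\Bigr).
\]
Its total mass is $r^2+3r+1$, for every $h$. By Lemma~\ref{lem:lip}, the
vectors $\Phi(w_h)$ stay bounded as $h\to0$. Along some sequence, therefore,
they converge weakly to a vector $u$ in the closed span of $\Phi(T_r)$.

We compute the potential of $u$ at an interior point $x$ of $T_r$. The
integral $\int_0^\infty U(\rho,x)\,d\rho=\int_Pe^{-\nm{x-y}}\,dy_1\,dy_2$ is
independent of $x$, and taking $x=0$ in Lemma~\ref{lem:two-exp} shows that it
equals $9/2$. So the potential of $\Phi(\lambda_r)$ at $x$ is
\[
\frac92-\int_r^\infty U(\rho,x)\,d\rho
=\frac92-f_1(x)e^{-r}-\frac12f_2(x)e^{-2r}.
\]
Since $x\in T_{r-h}$ for small $h$, the lemma also applies to the difference
quotient, and
\[
\ip{u}{\Phi(x)}=\frac29\Bigl(\frac92
+\bigl(-1+\tfrac32-\tfrac12\bigr)f_1(x)e^{-r}
+\bigl(-\tfrac12+\tfrac32-1\bigr)f_2(x)e^{-2r}\Bigr)=1.
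\]
By continuity, $u$ has potential $1$ on all of $T_r$. Lemma~\ref{lem:dual}(ii)
now gives
\[
|T_r|=\nm{u}_H^2=\lim\ip{u}{\Phi(w_h)}=\lim w_h(T_r)=r^2+3r+1.\qedhere
\]
\end{proof}

\subsection{Convex sets with the same magnitude function}

Each projection of $T$ onto a coordinate axis has length $2$, and each
projection onto a coordinate plane has area $3/2$. Thus
\[
V_1'(T)=6,\qquad V_2'(T)=9/2.
\]
Let $R\subseteq\ell_1^3$ be the rectangle
$[0,3+\sqrt5]\times[0,3-\sqrt5]\times\{0\}$.

\begin{thm}\label{thm:l1}
The triangle $T$ and the rectangle $R$ have the same magnitude function, but
$V_2'(T)\neq V_2'(R)$. More generally, for every $N\geq3$ there are convex
polytopes $K,L\subseteq\ell_1^N$ such that $|tK|=|tL|$ for all $t>0$, but
$V_i'(K)\neq V_i'(L)$ whenever $2\leq i\leq N-1$.
\end{thm}

\begin{proof}
Put $a=(3+\sqrt5)/2$, so that $a^{-1}=(3-\sqrt5)/2$. By
Theorem~\ref{thm:triangle},
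\[
|tR|=(1+at)(1+a^{-1}t)=1+3t+t^2=|tT|.
\]
On the other hand, $V_1'(R)=6$ and $V_2'(R)=4$. For general $N$, take
$K=T\times[0,1]^{N-3}$ and $L=R\times[0,1]^{N-3}$. Their magnitude functions
agree by multiplicativity, and
\[
\sum_i\bigl(V_i'(K)-V_i'(L)\bigr)x^i=\tfrac12x^2(1+x)^{N-3}.\qedhere
\]
\end{proof}

By Theorem~\ref{thm:LM}, there is no such example for $N\leq2$, and $V_N'$ is
always determined by the magnitude function.

The affine hulls of $T$ and $R$ are not isometric. But the phenomenon also
occurs for convex bodies in a single normed space.

\begin{cor}\label{cor:prisms}
There is a three-dimensional positive definite normed space containing two
convex bodies with the same magnitude function and different
Holmes--Thompson intrinsic volumes of degree $2$.
\end{cor}

\begin{proof}
In the subspace $\{x:x_1+x_2+x_3=0\}$ of $\ell_1^4$, take the prisms
\[
K=T\times[0,2a^3],\qquad L=a^2T\times[0,2a^{-1}],
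\]
with $a$ as above. Both have magnitude function $(1+a^{-1}t)(1+at)(1+a^3t)$.
Its coefficient of $t^2$ is $c=1+3a^3=a^4+3a$, and
\[
V_2'(K)=\tfrac92+12a^3=4c+\tfrac12,\qquad
V_2'(L)=\tfrac92a^4+12a=4c+\tfrac12a^4.\qedhere
\]
\end{proof}

\subsection{Convex subsets of the plane}

For a convex set $K$ in a normed plane, let $\Per(K)$ be the length of its
boundary, measured in the norm. The perimeter of a segment is twice its
length.

\begin{thm}\label{thm:plane}
Let $\nm{\cdot}$ be a norm on $\R^2$, with unit ball $B$. Every convex set
$K\subseteq\R^2$ satisfies
\[
|K|\leq1+\frac{\Per(K)}4+\frac{\Area(K)}{2\Area(B)}.
\]
\end{thm}

No coefficient can be lowered, whatever the norm: points and segments give
equality, and $|K|\geq\Area(K)/(2\Area(B))$ by \cite[Theorem~3.5.6]{L}.
Equality also holds for all convex sets in $\ell_1^2$, and for all the
triangles $tT$.

The proof starts from Theorem~\ref{thm:LM} and improves it by subtracting a
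vector whose potential vanishes on the plane.

Suppose for now that $\nm{x}=\sum_{i=1}^N|a_i(x)|$, where the $a_i$ are
nonzero, pairwise non-proportional linear forms. Identify $\R^2$ with a plane
in $\ell_1^N$ by putting $x_i=a_i(x)$. Write $a\wedge b$ for the determinant
of two linear forms, and put
\[
d_{ij}=|a_i\wedge a_j|,\qquad
I=\int_{\R^2}e^{-\nm x}\,dx=2\Area(B),\qquad
\kappa=\frac14\sum_{i<j}d_{ij}-\frac1I.
\]
Then $V_1'(K)=\Per(K)/2$ and $V_2'(K)=\Area(K)\sum_{i<j}d_{ij}$. So the
inequality to be proved is
\begin{equation}\label{eq:goal}
|K|\leq\sum_i2^{-i}V_i'(K)-\kappa\Area(K).
\end{equation}

Call $x\in\R^2$ \textbf{generic} if no $x_i$ is zero, and write
$s_i(x)=\sgn x_i$. Define numbers $m_{ij}$ and a polynomial $p$ by
\[
m_{ij}=\frac1I\int_{\R^2}s_i(x)s_j(x)e^{-\nm x}\,dx,\qquad
p(s_1,\ldots,s_N)=\kappa-\frac14\sum_{i<j}d_{ij}m_{ij}s_is_j.
\]

\begin{lemma}\label{lem:null}
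We have $p(s(y))=0$ for all generic $y\in\R^2$, and
$\frac14\sum_{i<j}d_{ij}m_{ij}^2=\kappa$.
\end{lemma}

\begin{proof}
For generic $x$, let $g_x=\sum_is_i(x)a_i$ be the derivative of the norm at
$x$. We claim that for generic $x$ and $y$,
\begin{equation}\label{eq:signs}
\sum_{i<j}d_{ij}\,s_i(x)s_j(x)s_i(y)s_j(y)=\sum_{i<j}d_{ij}-|g_x\wedge g_y|.
\end{equation}
Let $Q=\{i:s_i(x)\neq s_i(y)\}$ and $\tilde a_i=s_i(x)a_i$. The left-hand side
is $\sum_{i<j}d_{ij}-2\sum_{i\in Q,\,j\notin Q}d_{ij}$, while
$g_x\wedge g_y=2\sum_{i\in Q,\,j\notin Q}\tilde a_i\wedge\tilde a_j$. For
$i\in Q$ and $j\notin Q$ we have
$\tilde a_i(x)\tilde a_j(y)-\tilde a_i(y)\tilde a_j(x)>0$. So the determinants
$\tilde a_i\wedge\tilde a_j$ all have the same sign, and the claim follows.

Now fix $y$, and choose area-preserving linear coordinates $(v,v')$ on $\R^2$
with $v=g_y$. Then $|g_x\wedge g_y|e^{-\nm x}=|\partial_{v'}e^{-\nm x}|$. The
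form $g_y$ has dual norm $1$, so on a line of constant $v$ the function
$e^{-\nm x}$ rises to the maximum $e^{-|v|}$ and then falls. Hence
\[
\int_{\R^2}|g_x\wedge g_y|e^{-\nm x}\,dx=\int_\R2e^{-|v|}\,dv=4.
\]
Integrating~\eqref{eq:signs} against $e^{-\nm x}\,dx/(4I)$ gives $p(s(y))=0$.
Integrating that equation against $e^{-\nm y}\,dy/I$ gives the second
statement.
\end{proof}

We use the following feature map $\Phi\colon\ell_1^N\to L^2(\R^N)$:
\[
\Phi(x)=\phi_{x_1}\otimes\cdots\otimes\phi_{x_N},\qquad
\phi_b(\xi)=\sqrt2\,e^{b-\xi}\,\mathbf 1_{\xi>b}.
\]
Let $\psi_b=\sqrt2\,\delta_b$, where $\delta_b$ is the Dirac mass. For
$S\subseteq\{1,\ldots,N\}$ with at most two elements, put
\[
\eta_S=\int_K\ \bigotimes_{i\in S}\psi_{y_i}\otimes
\bigotimes_{i\notin S}\phi_{y_i}\ dy,
\]
the factors being placed in their natural order. Any two of the $y_i$ form a
coordinate system on $\R^2$, so the Dirac masses integrate out. Thus $\eta_S$
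is a bounded, exponentially decaying function, and lies in $L^2(\R^N)$. By
Fubini's theorem, inner products involving the $\eta_S$ can be computed from
the rules
\[
\ip{\phi_b}{\phi_c}=e^{-|b-c|},\quad
\ip{\psi_b}{\phi_c}=\bigl(1+\sgn(b-c)\bigr)e^{-|b-c|},\quad
\ip{\psi_b}{\psi_c}=2\delta(b-c).
\]
Expand $p$ as $p(s)=\sum_Sb_S\prod_{i\in S}(1+s_i)$, and put
$\eta=\sum_Sb_S\eta_S$.

\begin{lemma}\label{lem:eta}
\begin{enumerate}
\item[(i)] The potential of $\eta$ vanishes on the plane $\R^2$.
\item[(ii)] $\nm\eta_H^2=\kappa\Area(K)$.
\item[(iii)] If $u\in L^2(\R^N)$ has potential $1$ on a neighbourhood of $K$
in $\ell_1^N$, then $\ip u\eta=\kappa\Area(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), if $x\in\R^2$ then
$\ip\eta{\Phi(x)}=\int_Kp(s(y-x))e^{-\nm{y-x}}\,dy=0$ by Lemma~\ref{lem:null}.

For (ii), writing $z=y-y'$,
\[
\ip{\eta_S}{\eta_{S'}}=\int_K\!\int_K
\prod_{i\in S\cap S'}\!2\delta(z_i)
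\prod_{i\in S\setminus S'}\!\bigl(1+s_i(z)\bigr)
\prod_{i\in S'\setminus S}\!\bigl(1-s_i(z)\bigr)\,e^{-\nm z}\,dy\,dy'.
\]
Group the terms of $\nm\eta_H^2$ according to $C=S\cap S'$. Let $p_C$ be the
derivative of $p$ with respect to the variables $s_i$ ($i\in C$). Since
$(1+s_i)(1-s_i)=0$ for $s_i=\pm1$, the terms belonging to $C$ add up to
\[
\int_K\!\int_K\prod_{i\in C}2\delta(z_i)\;
p_C(s(z))\,p_C(-s(z))\,e^{-\nm z}\,dy\,dy'.
\]
For $C=\emptyset$ this is zero by Lemma~\ref{lem:null}. For $C=\{i\}$, the
point $z$ lies on the line $z_i=0$ and is almost everywhere nonzero. There
$p_C(s(z))$ is half the difference between the values of $p\circ s$ on the two
sides of the line, so again we get zero. For $C=\{i,j\}$, the polynomial $p_C$
is the constant $-d_{ij}m_{ij}/4$, and the integral is
\[
\frac{4}{d_{ij}}\Bigl(\frac{d_{ij}m_{ij}}4\Bigr)^2\Area(K)
=\tfrac14d_{ij}m_{ij}^2\Area(K).
\]
Summing over $i<j$ and applying Lemma~\ref{lem:null} proves (ii).

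For (iii), define $\eta_S^h$ by replacing each $\psi_b$ in $\eta_S$ with
$(\phi_b-e^{-h}\phi_{b+h})/h$. This convolves $\eta_S$, in each variable
belonging to $S$, with the approximate identity
$h^{-1}e^{-\xi}\mathbf 1_{0<\xi\leq h}$. So $\eta_S^h\to\eta_S$ in $L^2$ as
$h\to0^+$. For small $h$, the hypothesis on $u$ gives
$\ip u{\eta_S^h}=((1-e^{-h})/h)^{\#S}\Area(K)$. Hence
$\ip u{\eta_S}=\Area(K)$ for every $S$, and it remains to note that
$\sum_Sb_S=p(0)=\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
For a norm of the special form above, let
$K_\varepsilon=K+[-\varepsilon,\varepsilon]^N$. By Lemma~\ref{lem:dual}(ii),
there is a vector $u$ with potential $1$ on $K_\varepsilon$ and
$\nm u_H^2=|K_\varepsilon|$. By Lemma~\ref{lem:eta}, the vector $u-\eta$ has
potential $1$ on $K$, and so
\[
|K|\leq\nm{u-\eta}_H^2=|K_\varepsilon|-\kappa\Area(K).
\]
Applying Theorem~\ref{thm:LM} to $K_\varepsilon$ and letting
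$\varepsilon\to0$ gives~\eqref{eq:goal}.

Every centrally symmetric convex polygon is a sum of segments, so every norm
on $\R^2$ is a limit of norms of the special form. Each quotient
in~\eqref{eq:sup} depends continuously on the norm, as does the right-hand
side of the inequality. The general case follows.
\end{proof}

\section{Homogeneous Riemannian manifolds}\label{sec:riem}

By~\eqref{eq:speyer}, the magnitude function of a compact homogeneous manifold
sees only the distribution of distances. We find two Lie groups in which these
distributions coincide, and then separate them by their curvature.

\subsection{Two groups with the same magnitude function}\label{subsec:groups}

Give $\mathrm U(3)$ the bi-invariant metric with $\nm X^2=\tr(X^*X)$ on its
Lie algebra. Give $\mathrm{SO}(4)$ the bi-invariant metric with
$\nm X^2=\frac12\tr(X^*X)$, and identify $\mathrm{Sp}(1)$ with the unit sphere
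$S^3$. Put
\[
G_1=\mathrm U(3),\qquad G_2=\mathrm{SO}(4)\times\mathrm{Sp}(1).
\]
Both are connected homogeneous manifolds of dimension $9$.

\begin{propn}\label{prop:dist}
The distance from the identity to a uniformly distributed point has the same
distribution in $G_1$ and in $G_2$. The two groups have the same volume and
the same magnitude function.
\end{propn}

\begin{proof}
The geodesics through the identity are the one-parameter subgroups, so
$d(1,g)$ is the least norm of a logarithm of $g$. In both groups, therefore,
\[
d(1,g)^2=\theta_1^2+\theta_2^2+\theta_3^2,\qquad\theta_j\in[-\pi,\pi].
\]
In $G_1$, the eigenvalues of $g$ are the $e^{i\theta_j}$. In $G_2$, the first
component of $g$ has eigenvalues $e^{\pm i\theta_1},e^{\pm i\theta_2}$ and the
second has eigenvalues $e^{\pm i\theta_3}$. By Weyl's integration formula, the
densities of these angles with respect to $\prod_jd\theta_j/2\pi$ are
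\[
\frac16\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2
\qquad\text{and}\qquad
(\cos\theta_1-\cos\theta_2)^2\cdot2\sin^2\theta_3
\]
respectively.

Fix $s>0$, and put
$c_k=\frac1{2\pi}\int_{-\pi}^\pi e^{-s\theta^2}\cos k\theta\,d\theta$.
Expanding the Vandermonde determinants in the first density gives
\[
\E_{G_1}e^{-s\,d(1,g)^2}=
\det\begin{pmatrix}c_0&c_1&c_2\\c_1&c_0&c_1\\c_2&c_1&c_0\end{pmatrix}
=\bigl(c_0^2+c_0c_2-2c_1^2\bigr)(c_0-c_2).
\]
The two factors on the right are the integrals of $e^{-s(\theta_1^2+\theta_2^2)}$
and $e^{-s\theta_3^2}$ against the two factors of the second density. So
$d(1,g)^2$ has the same Laplace transform in both groups, and hence the same
distribution.

The magnitude functions agree by~\eqref{eq:speyer}. The volumes agree because
the probability that $d(1,g)\leq r$ is asymptotic to $\omega_9r^9/\Vol(G_i)$
as $r\to0$.
\end{proof}

In particular, geodesic balls of any given radius have the same volume in
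$G_1$ as in $G_2$.

\subsection{The intrinsic volumes of a compact Lie group}

Write $e_k$ for the $k$th elementary symmetric polynomial.

\begin{propn}\label{prop:LK}
Let $G$ be a compact Lie group of dimension $n$ with a bi-invariant metric.
Let $Z$ be a standard Gaussian vector in its Lie algebra, and let
$\pm i\lambda_1,\pm i\lambda_2,\ldots$ be the nonzero eigenvalues of $\ad Z$.
Then
\[
V_{n-2k}(G)=\frac{\Vol(G)}{(8\pi)^k}\;\E\,e_k(\lambda_1^2,\lambda_2^2,\ldots).
\]
\end{propn}

\begin{proof}
Define a random $2$-form by $\beta(X,Y)=\ip Z{[X,Y]}$. The curvature of a
bi-invariant metric is $\mathcal R(X,Y;X',Y')=\frac14\ip{[X,Y]}{[X',Y']}$, so
$\E(\beta\otimes\beta)=4\mathcal R$. Also, the value of
$\E(\beta\wedge\beta)$ on $(W,X,X',X'')$ is
\[
2\bigl\langle W,\ [X,[X',X'']]+[X',[X'',X]]+[X'',[X,X']]\bigr\rangle,
\]
which vanishes by the Jacobi identity.

Forms of even degree commute, so Wick's formula expresses
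$\E(\beta^k\otimes\beta^k)$ as a sum over the pairings of its $2k$ factors.
Any pairing that matches two factors on the same side of the tensor product
contributes zero. Each of the other $k!$ pairings contributes
$(4\mathcal R)^k$. Taking traces,
\[
\frac{\tr(\mathcal R^k)}{k!}=4^{-k}\,\E\,\Bigl\Vert\frac{\beta^k}{k!}\Bigr\Vert^2.
\]
Since $\beta(X,Y)=\ip{(\ad Z)X}Y$, there is an orthonormal basis $(\xi_j)$ of
$1$-forms in which $\beta=\sum_j\lambda_j\,\xi_{2j-1}\wedge\xi_{2j}$. Hence
$\nm{\beta^k/k!}^2=e_k(\lambda_1^2,\lambda_2^2,\ldots)$, and the result follows
from~\eqref{eq:LK}.
\end{proof}

\begin{thm}\label{thm:riem}
The homogeneous manifolds $G_1$ and $G_2$ have the same magnitude function,
but $V_3(G_1)=\frac56V_3(G_2)\neq0$. More generally, for every $n\geq9$ there
are compact connected homogeneous Riemannian $n$-manifolds with the same
magnitude function and different values of $V_j$ for every $j$ such that
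$3\leq j\leq n-6$ and $n-j$ is even.
\end{thm}

\begin{proof}
For both groups there are three numbers $\lambda_j$. We compute the
expectations in Proposition~\ref{prop:LK}.

In $G_1$, let $ix_1,ix_2,ix_3$ be the eigenvalues of $Z$. The $\lambda_j$ are
the differences of the $x_j$, and $x$ has density proportional to
$\prod_{j<k}(x_j-x_k)^2e^{-\nm x_2^2/2}$. Let $(\rho,\varphi)$ be the polar
coordinates of the projection of $x$ onto the plane $x_1+x_2+x_3=0$, with
$\varphi$ measured from the line $x_1=x_2$. Then
\[
e_1=3\rho^2,\qquad e_2=\tfrac94\rho^4,\qquad
e_3=\prod_{j<k}(x_j-x_k)^2=\tfrac12\rho^6\sin^23\varphi.
\]
So $\rho$ and $\varphi$ are independent. The variable $\rho^2$ is chi-squared
with $8$ degrees of freedom, with first three moments $8$, $80$ and $960$. The
angle has density proportional to $\sin^23\varphi$, so
$\E\sin^23\varphi=3/4$. This gives
\[
(\E e_1,\ \E e_2,\ \E e_3)=(24,\ 180,\ 360).
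\]

The Lie algebra of $G_2$ is an orthogonal sum of three simple ideals of
dimension $3$. If $Z_1,Z_2,Z_3$ are the components of $Z$, then
\[
\lambda_1^2=2\nm{Z_1}^2,\qquad\lambda_2^2=2\nm{Z_2}^2,\qquad
\lambda_3^2=4\nm{Z_3}^2.
\]
(An element of $\mathfrak{so}(4)$ with rotation speeds $z,z'$ has squared norm
$z^2+z'^2$ and $\lambda=z\pm z'$; the two ideals correspond to $z=\pm z'$.)
These variables are independent, with means $6$, $6$ and $12$. This gives
\[
(\E e_1,\ \E e_2,\ \E e_3)=(24,\ 180,\ 432).
\]

By Propositions~\ref{prop:dist} and~\ref{prop:LK}, the two groups have the same
magnitude function, their values of $V_3$ are in the ratio $360:432$, and all
their other intrinsic volumes agree.

For $n>9$, take $G_1\times S^{n-9}$ and $G_2\times S^{n-9}$. Squared distances
add in a Riemannian product, so these have the same distribution of distances
and hence the same magnitude function. Their values of $V_j$ differ by
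$(V_3(G_2)-V_3(G_1))\,V_{j-3}(S^{n-9})$, which is nonzero in the stated range.
\end{proof}

\section{Subsets of Euclidean space}\label{sec:euc}

The magnitude function of a closed submanifold of Euclidean space determines
its dimension and its volume~\cite{GGL}. We show that it determines no other
nontrivial intrinsic volume. We then give an example in ordinary
three-dimensional space.

\subsection{Closed submanifolds}

Let $A\subseteq S^{p-1}$ be an orbit of a compact group $G$ of orthogonal
transformations. Its \textbf{angle distribution} is the distribution of
$\ip a{a'}$, where $a$ and $a'$ are chosen independently from the invariant
probability measure $m_A$ on $A$. For a nonempty compact set
$Y\subseteq\ell_2^q$, put
\[
A\otimes Y=\{a\otimes y:a\in A,\ y\in Y\}\subseteq\ell_2^{pq}.
\]

\begin{lemma}\label{lem:transfer}
The magnitude function of $A\otimes Y$ depends only on $Y$ and the angle
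distribution of $A$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:dual}(i). The group $G$ acts isometrically on
$A\otimes Y$, and energy is a convex function of the measure. So averaging a
measure $\sum_ic_i\delta_{a_i\otimes y_i}$ over $G$ does not increase its
energy. The average is the image of $m_A\times\sum_ic_i\delta_{y_i}$ under
$(a,y)\mapsto a\otimes y$. Hence
\[
\frac1{|t(A\otimes Y)|}=\inf\sum_{i,j}c_ic_j\,
\E\exp\Bigl(-t\sqrt{\nm{y_i}_2^2+\nm{y_j}_2^2-2\ip a{a'}\ip{y_i}{y_j}}\,\Bigr),
\]
where the infimum is over finite families of points $y_i\in Y$ and real
numbers $c_i$ with sum $1$.
\end{proof}

By Archimedes' theorem, the angle distribution of $S^2$ is uniform on
$[-1,1]$. Now consider
\[
D=\bigl\{(x,\varepsilon)/\sqrt2:x\in S^2,\ \varepsilon=\pm1\bigr\}\subseteq S^3.
\]
This is an orbit of $\mathrm O(3)\times\mathrm O(1)$, and consists of two
spheres of radius $1/\sqrt2$. The inner product of two of its points is
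$(\ip x{x'}+\varepsilon\varepsilon')/2$. This is uniform on $[0,1]$ when
$\varepsilon=\varepsilon'$, and uniform on $[-1,0]$ otherwise. So $D$ and
$S^2$ have the same angle distribution.

\begin{thm}\label{thm:submfd}
Let $n\geq2$. The sets $M=D\otimes S^{n-2}$ and $M'=S^2\otimes S^{n-2}$ are
closed homogeneous $n$-dimensional submanifolds of Euclidean space, connected
if $n\geq3$. They have the same magnitude function, but $V_j(M)>V_j(M')$
whenever $0\leq j<n$ and $n-j$ is even.
\end{thm}

\begin{proof}
The magnitude functions agree by Lemma~\ref{lem:transfer}.

Let $A$ be $D$ or $S^2$. The map $(a,y)\mapsto a\otimes y$ on
$A\times S^{n-2}$ is an isometric immersion, because $a$ and $y$ are unit
vectors. It identifies $(a,y)$ with $(-a,-y)$ and makes no other
identifications. So $A\otimes S^{n-2}$ is a closed submanifold, isometric as a
Riemannian manifold to $(A\times S^{n-2})/\{\pm1\}$. It is an orbit of a
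compact group. It is connected for $n\geq3$, since $-1$ exchanges the two
components of $D$.

The integrand in~\eqref{eq:LK} is local, so the product formula gives
\[
V_j(A\otimes S^{n-2})=\tfrac12\bigl(\Area(A)\,V_{j-2}(S^{n-2})
+\chi(A)\,V_j(S^{n-2})\bigr).
\]
Both $D$ and $S^2$ have area $4\pi$, while $\chi(D)=4$ and $\chi(S^2)=2$.
Hence $V_j(M)-V_j(M')=V_j(S^{n-2})$, which is positive in the stated range.
\end{proof}

For instance, when $n=4$ we obtain embeddings of $S^2\times S^2$ and
$(S^2\times S^2)/\{\pm1\}$ with the same magnitude function. Their Euler
characteristics are $4$ and $2$.

\begin{example}\label{eg:cone}
The Euclidean unit ball $B^3=S^2\otimes[0,1]$ has magnitude function
$1+2t+t^2+t^3/6$, in agreement with~\eqref{eq:conj}~\cite{BC}. By
Lemma~\ref{lem:transfer}, so does the truncated light cone
\[
C=D\otimes[0,1]=\{x\in\R^4:x_1^2+x_2^2+x_3^2=x_4^2\leq\tfrac12\}.
\]
But $V_1(B^3)=4$, whereas $V_1(C)=6$.

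To see this, recall that $V_1$ of a compact $3$-manifold with boundary is
$1/(4\pi)$ times the total scalar curvature, plus $1/(2\pi)$ times the integral
over the boundary of the sum of the principal curvatures~\cite{AT}. The
manifold $D\otimes[\frac12,1]$ has metric $dr^2+r^2g_D$ and scalar curvature
$2/r^2$, so its value of $V_1$ is $1+(4-2)=3$. It meets $\frac12C$ in a closed
surface, on which $V_1$ vanishes. By inclusion-exclusion,
$V_1(C)=3+\frac12V_1(C)$.
\end{example}

\subsection{Subsets of $\R^3$}\label{subsec:R3}

The Fourier transform of $e^{-t\nm x_2}$ on $\R^3$ is a constant multiple of
$(t^2+\nm\xi_2^2)^{-2}$. Correspondingly, Lemma~\ref{lem:dual}(ii) takes the
following form for compact $A\subseteq\ell_2^3$ \cite{M2,BC}:
\begin{equation}\label{eq:H2}
|tA|=\frac1{8\pi t}\inf\Bigl\{\int_{\R^3}(t^2u-\Delta u)^2:
u\in H^2(\R^3),\ u=1\text{ on }A\Bigr\}.
\end{equation}

A \textbf{shell} of radius $c$ and half-width $w<c$ is a translate of
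$\{x:c-w<\nm x_2<c+w\}$, and its \textbf{middle sphere} is the corresponding
translate of $\{x:\nm x_2=c\}$. Fix a large closed ball $B$. We make two sets
by cutting holes in it, far from one another and from $\partial B$.
\begin{itemize}
\item To make $X$, remove two open balls of radius $1$ and a shell of radius
$3$ and half-width $2$; then put back the middle sphere of the shell.
\item To make $Y$, remove two open balls of radius $2$ and a shell of radius
$3\sqrt2$ and half-width $1$.
\end{itemize}
Thus $Y$ is a smooth compact domain, and $X$ is the disjoint union of such a
domain and a sphere.

\begin{thm}\label{thm:R3}
The sets $X,Y\subseteq\ell_2^3$ have the same magnitude function, but
$\chi(X)=7$ and $\chi(Y)=5$.
\end{thm}

\begin{proof}
Each set has one component that is a ball with three cavities, of Euler
characteristic $4$, and one that is a ball. The set $X$ also has a spherical
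component. This gives the Euler characteristics.

Fix $t>0$. A function admissible in~\eqref{eq:H2} for $X$ or $Y$ is the sum of
a function admissible for $B$ and, for each hole $\Omega$, an arbitrary
function $f\in H^2_0(\Omega)$. In the shell of $X$, we require in addition
that $f$ vanish on the middle sphere. Since $\int\Delta f=0$, adding $f$
changes the integral in~\eqref{eq:H2} by
\[
\int_\Omega\bigl(2t^4f+(t^2f-\Delta f)^2\bigr).
\]
So the holes contribute independently, each contributing the infimum of this
expression. By convexity we may take $f$ to be radial. Writing $f=v(r)/r$, the
expression becomes
\begin{equation}\label{eq:radial}
4\pi\int\bigl(2t^4rv+(t^2v-v'')^2\bigr)\,dr.
\end{equation}
For $k\in\{0,1\}$, put
\[
F_k(w)=4\pi\inf_{v\in H_0^2(-w,w)}\int_{-w}^w
\bigl(2t^4s^kv+(t^2v-v'')^2\bigr)\,ds.
\]
By symmetry, $v$ may be taken to be even in $F_0$ and odd in $F_1$. There are
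three kinds of hole.

For a ball of radius $w$, the function $v$ is the restriction to $(0,w)$ of an
arbitrary odd element of $H^2_0(-w,w)$. The contribution is $\frac12F_1(w)$.

For a shell of radius $c$ and half-width $w$, put $r=c+s$ and split $v$ into
its even and odd parts in $s$. These decouple in~\eqref{eq:radial}, and the
contribution is $c^2F_0(w)+F_1(w)$.

Restoring the middle sphere imposes the condition that $v$ vanish at $s=0$.
This places no restriction on the odd part. The even part must now vanish at
$0$ together with its derivative, so it consists of two mirror images of an
arbitrary element of $H^2_0(0,w)$. The contribution is $2c^2F_0(w/2)+F_1(w)$.

Adding up, the holes of $X$ contribute $F_1(1)+18F_0(1)+F_1(2)$, and the holes
of $Y$ contribute $F_1(2)+18F_0(1)+F_1(1)$.
\end{proof}

\subsection{The remaining case}\label{subsec:open}

Whether the magnitude function of a convex body in $\ell_2^N$ determines its
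intrinsic volumes is still unknown for general $N$. For smooth bodies it
determines $V_N$, $V_{N-1}$ and $V_{N-2}$~\cite{GGL}.

Our results limit the form that a positive answer could take. By
Corollary~\ref{cor:prisms}, the corresponding statement for convex bodies in
other normed spaces is false, so a proof would have to use the Euclidean norm.
By Example~\ref{eg:cone}, even a ball shares its magnitude function with a set
whose intrinsic volumes are different, so a proof would also have to use the
convexity of \emph{both} sets being compared. Two smaller questions are left
open as well: whether the magnitude function determines $V_1'$ for convex
subsets of $\ell_1^N$, and whether it determines the Euler characteristic of a
compact homogeneous Riemannian manifold.

\end{document}
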